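\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathbb P}

\begin{document}
\title{\bf The Dullin--Montgomery conjecture\\ in the spatial Euler problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dullin and Montgomery conjectured, and Pinzari proved, that the two periods of the planar
Euler problem and their ratio are monotone functions of the second integral at fixed negative
energy. We extend this theorem to three dimensions. On every negative energy level, the
periods and their ratio have no critical point as functions of the two remaining integrals.
At fixed axial angular momentum, each period has at most one critical point, which is a
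maximum. Monotonicity holds for every angular momentum up to the critical energy, and fails
at negative energies close to zero. As an application, every regular spatial torus is
isoenergetically non--degenerate in the reduced system or in the full one.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{1.1 Overview of the spatial problem}
A particle in $\mathbb R^3$, attracted by masses $M\ge m>0$ fixed at $\mp\mathbf v_0$, has
Hamiltonian
\[
J=\frac{\|\mathbf y\|^2}{2}-\frac{M}{\|\mathbf x+\mathbf v_0\|}-\frac{m}{\|\mathbf x-\mathbf v_0\|}.
\]
Put $v_0=\|\mathbf v_0\|$, $M_\pm=M\pm m$, and let
\[
\alpha=\frac{\|\mathbf x+\mathbf v_0\|+\|\mathbf x-\mathbf v_0\|}{2v_0},\qquad
\beta=\frac{\|\mathbf x+\mathbf v_0\|-\|\mathbf x-\mathbf v_0\|}{2v_0}.
\]
In the time $\tau$ defined by $dt=v_0^2(\alpha^2-\beta^2)\,d\tau$, the motion separates into
$(\alpha')^2=P_+(\alpha)$ and $(\beta')^2=P_-(\beta)$, where
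\[
P_\pm(x)=(x^2-1)\big(2J_0v_0^2(x^2-1)+2M_\pm v_0x-F_0\big)-\Theta_0^2 .
\]
Here $J_0$ is the energy, $\Theta_0$ is the angular momentum about the line of the centers,
and $F_0$ is the separation constant, normalized as in \cite{P}. The bifurcation diagram and
the actions are described by Waalkens, Dullin and Richter \cite{WDR}. An explicit solution in
Weierstrass functions is given by Biscani and Izzo \cite{BI}.

\paragraph{1.2 Problem and results}
Fix $J_0<0$. Let $\PP$ be the open set of pairs $(F_0,\Theta_0)$ for which there are intervals
$[\alpha_1,\alpha_2]\subset[1,\infty)$ and $[\beta_1,\beta_2]\subset[-1,1]$, bounded by simple
roots of $P_+$ and $P_-$ respectively, inside which these polynomials are positive. The
\emph{Jacobi periods} and the \emph{rotation number} are
\[
\tau_+=2\int_{\alpha_1}^{\alpha_2}\frac{dx}{\sqrt{P_+}},\qquad
\tau_-=2\int_{\beta_1}^{\beta_2}\frac{dx}{\sqrt{P_-}},\qquad \omega=\frac{\tau_-}{\tau_+}.
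\]
On the line $\Theta_0=0$, these functions are monotone in $F_0$ between consecutive singular
values. Dullin and Montgomery \cite{DM} proved part of this statement and conjectured the
rest. Pinzari \cite{P} completed the proof by means of new formulae for the periods. Tang
\cite{T} carried her method over to a repelling second center, again in the plane. The case
$\Theta_0\neq0$ is mentioned in \cite{P} but not treated, and we know of no later work which
settles it.

We use the parameters
\[
k=-2J_0v_0^2,\qquad F=\frac{F_0}{k},\qquad A=\frac{\Theta_0^2}{k},\qquad
\mu_\pm=\frac{M_\pm v_0}{k},\qquad B_\pm=\mu_\pm^2,
\]
so that $0\le B_-<B_+$. For $F\in\mathbb R$ and $A,B\ge0$, define
\begin{equation}\label{D}
D(t)=t(t+F)^2-4(t+A)(t+B),\qquad T(F,A,B)=\int_z^{\infty}\frac{dt}{\sqrt{D(t)}},
\end{equation}
where $z$ is the largest real root of $D$. One formula then covers both periods, every
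$\Theta_0$, and both sides of the singularities.

\begin{theorem}\label{formula}
On $\PP$, the largest real root of $D$ is simple for $B=B_\pm$, and
$\tau_\pm=2k^{-1/2}\,T(F,A,B_\pm)$.
\end{theorem}

This is an instance of the classical passage from a quartic to its resolvent cubic. Our main
result is the following.

\begin{theorem}\label{main}
For all $M\ge m>0$ and all $J_0<0$, the functions $\tau_+$, $\tau_-$ and $\omega$ have no
critical point in $\PP$.
\end{theorem}

The three functions are even in $\Theta_0$. On the line $\Theta_0=0$, Theorem~\ref{main}
therefore says that their $F_0$--derivatives do not vanish, and so it contains the
monotonicity theorem of \cite{P}. The next result describes the other lines
$\Theta_0=\text{const}$. It shows in particular that the literal extension of the conjecture
is false, so that Theorem~\ref{main} must involve both integrals.

\begin{theorem}\label{lines}
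\begin{itemize}
\item[\rm(i)] For all $J_0<0$ and all $\Theta_0$, there are $F_\pm^*\in[-\infty,+\infty]$ such
that, in $\PP$, $\partial_{F_0}\tau_\pm>0$ for $F_0<F^*_\pm$ and $\partial_{F_0}\tau_\pm<0$ for
$F_0>F^*_\pm$. If $(F_\pm^*,\Theta_0)\in\PP$, then $F^*_\pm$ is a non--degenerate maximum of
$\tau_\pm(\cdot,\Theta_0)$.
\item[\rm(ii)] If $J_0\le J_c:=-(\sqrt M+\sqrt m)^2/(2v_0)$, then $\partial_{F_0}\tau_+$,
$\partial_{F_0}\tau_-$ and $\partial_{F_0}\omega$ are positive on the whole of $\PP$.
\item[\rm(iii)] If $-(M+m)/(2v_0)<J_0<0$, then for all sufficiently small $\Theta_0\ne0$ the
function $\tau_+(\cdot,\Theta_0)$ has a local maximum, and $\omega(\cdot,\Theta_0)$ has a
local minimum, inside $\PP$.
\end{itemize}
\end{theorem}

The value $J_c$ is the energy of the equilibrium between the centers. Part (iii) is akin to
the loss of twist near focus--focus points found by Dullin and V\~u Ng\d{o}c \cite{DV}. For
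$J_0>J_c$ we do not determine the number of critical points of $\omega(\cdot,\Theta_0)$; this
question remains open.

\paragraph{1.3 An application}
For $\Theta_0\ne0$, the actions are $\Theta_0$ and
\[
I_+=\frac1\pi\int_{\alpha_1}^{\alpha_2}\frac{\sqrt{P_+}}{x^2-1}\,dx,\qquad
I_-=\frac1\pi\int_{\beta_1}^{\beta_2}\frac{\sqrt{P_-}}{1-x^2}\,dx .
\]
Since $\partial_{F_0}I_\pm=\mp\tau_\pm/4\pi$, the energy level is locally a graph
$I_+=g(I_-,\Theta_0)$, with $\partial_1g=-1/\omega$. The isoenergetic non--degeneracy condition
of KAM theory reads $\partial_1^2g\neq0$ for the system reduced by the axial symmetry, and
$\det\operatorname{Hess}g\ne0$ for the full system.

\begin{corollary}
Every torus with $(F_0,\Theta_0)\in\PP$ and $\Theta_0\ne0$ satisfies at least one of these two
conditions. If $J_0\le J_c$, it satisfies the first, with $\partial_1^2g>0$.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, $(\partial_1^2g,\partial_1\partial_2g)\ne(0,0)$. Hence
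$\partial_1^2g=0$ implies $\det\operatorname{Hess}g=-(\partial_1\partial_2g)^2<0$. The last
claim follows from Theorem~\ref{lines}(ii).
\end{proof}

For $\Theta_0=0$, the convexity of $g$ below $J_c$ is the concavity of the toric domain which
Tang \cite{T} deduces from \cite{P}.

\paragraph{1.4 On the proof of Theorem~\ref{main}}
From \cite{P} we take the idea of regarding $\tau_+$ and $\tau_-$ as one function, evaluated
at two values of the mass. The rest of the argument is different. A critical point of $\omega$
means that $\nabla_{F,A}\log T$ takes the same value at $B_-$ and at $B_+$. The behavior of
$T$ under translations and dilations of $t$ turns this into the equations
\[
s(B_+)=\mathfrak m(B_-),\qquad s(B_-)=\mathfrak m(B_+),
\]
where $s$ is a ratio of elliptic integrals and $\mathfrak m$ is an explicit M\"obius map.
Section~\ref{analytic} controls $s$ through a Riccati equation, a standard tool for ratios of
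Abelian integrals. Section~\ref{algebraic} shows that the two equations are incompatible.
Theorems~\ref{formula} and~\ref{lines} are proved in Sections~\ref{periods} and~\ref{last}.

\section{A formula for the Jacobi periods}\label{periods}

\begin{proof}[Proof of Theorem~\ref{formula}]
Dropping the subscript $\pm$, we have
\[
-P/k=x^4-2\mu x^3+(F-2)x^2+2\mu x+A+1-F=\prod_{i=1}^4(x-x_i),
\]
where $x_1<x_2$ are the limits of integration. The factor $q(x)=(x-x_3)(x-x_4)$ is positive on
$[x_1,x_2]$. The substitution $x=(x_1+x_2v)/(1+v)$, followed by $u=q(x_2)v$, gives
\begin{equation}\label{S}
\int_{x_1}^{x_2}\frac{dx}{\sqrt{P/k}}=S(a_1,a_2):=\int_0^\infty\frac{du}{\sqrt{u(u+a_1)(u+a_2)}},
\end{equation}
with $a_1=(x_1-x_3)(x_2-x_4)$ and $a_2=(x_1-x_4)(x_2-x_3)$. Moreover
$(u+a_1)(u+a_2)=q(x_2)(1+v)^2q(x)>0$ for $u\ge0$.

The roots of the resolvent cubic are $\theta_1=x_1x_2+x_3x_4$, $\theta_1-a_1$ and
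$\theta_1-a_2$. So $\theta_1$ is its largest real root, it is simple, and the resolvent equals
$u(u+a_1)(u+a_2)$ at $\theta=\theta_1+u$. For a quartic $x^4+c_1x^3+c_2x^2+c_3x+c_4$, the
resolvent is
\[
(\theta-c_2)(\theta^2-4c_4)+c_1c_3\theta-c_1^2c_4-c_3^2 .
\]
With our coefficients and $\theta=t+F-2$, this is
$t\big((t+F)^2-4(t+A)\big)-4B(t+A)=D(t)$.
\end{proof}

At each point of $\PP$ there are $\alpha>1$ and $\beta\in(-1,1)$ with $P_+(\alpha)>0$ and
$P_-(\beta)>0$, that is,
\begin{equation}\label{hill}
1-\beta^2+2\mu_-\beta+\frac{A}{1-\beta^2}<F<1-\alpha^2+2\mu_+\alpha-\frac{A}{\alpha^2-1}.
\end{equation}

\begin{lemma}\label{physical}
On $\PP$ we have $B_+>A$. If moreover $0<F\le2$, then $4B_+>F^2$.
\end{lemma}

\begin{proof}
Let $e=(\alpha^2-1)(1-\beta^2)$. By \eqref{hill},
$(\alpha^2-\beta^2)(1+A/e)<2\mu_+(\alpha+|\beta|)$. Since
$(\alpha-|\beta|)^2-e=(\alpha|\beta|-1)^2\ge0$, we obtain
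$2\mu_+>\sqrt e\,(1+A/e)\ge2\sqrt A$.

If $2\mu_+\le F\le2$, the right side of \eqref{hill} is at most
$1-\alpha^2+F\alpha=F+(\alpha-1)(F-\alpha-1)<F$, which is absurd.
\end{proof}

\section{Analytic part}\label{analytic}

\subsection{Set up}
The integral $T$ makes sense for any monic real cubic $D$ whose largest real root $z$ is
simple, and it is analytic in the coefficients. Write
\[
D(z+u)=u(u^2+Yu+X),\qquad X>0,\qquad \eta:=Y/\sqrt X>-2 .
\]
Then $T=X^{-1/4}\Phi(\eta)$, where
\[
\Phi(\eta)=\int_{\mathbb R}H^{-1/2}\,d\psi,\qquad H=2\cosh\psi+\eta .
\]
We define three functions of $\eta$:
\[
h=-\frac{\Phi}{2\Phi'},\qquad \rho=\frac{h-\eta}{2},\qquad \nu=3+2\eta\rho .
\]

\begin{lemma}\label{rho}
The following hold on $(-2,\infty)$.
\begin{itemize}
\item[\rm(a)] $\rho>1$, $\rho'>0$ and $(\eta^2-4)\rho'=3+\eta\rho-\rho^2$.
\item[\rm(b)] $\eta\rho'<\rho$ and $h\rho'\le\frac74\rho$.
\item[\rm(c)] If $\eta>0$, then $\rho>2$. If $\nu>0$, then $\rho>\frac32$.
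\end{itemize}
\end{lemma}

\begin{proof}
(a) The function $\rho$ is the mean of $\cosh\psi$ for the weight $H^{-3/2}$, so $\rho>1$. By
the Cauchy--Schwarz inequality, $\Phi\Phi''>3\Phi'^2$. Hence
$h'=-\frac12+\Phi\Phi''/(2\Phi'^2)>1$, that is, $\rho'>0$. Integrating
\[
\partial_\psi\big(H^{-3/2}\sinh\psi\big)=-\tfrac14H^{-1/2}+\eta H^{-3/2}-\tfrac34(\eta^2-4)H^{-5/2}
\]
gives $(\eta^2-4)\Phi''+2\eta\Phi'+\frac14\Phi=0$. This says
$(\eta^2-4)(2h'+1)=4\eta h-h^2$, which is the stated equation.

(b) Differentiating that equation twice, we find
\begin{equation}\label{ric}
(\eta^2-4)\rho''=\rho-h\rho',\qquad (\eta^2-4)\rho'''+(3\eta+2\rho)\rho''=-2\rho'^2 .
\end{equation}
Setting $\eta=2$ in the three equations yields $\rho(2)=3$, $\rho'(2)=\frac38$ and
$\rho''(2)<0$. At a zero of $\rho''$ nearest to $2$, on either side, we would have
$(\eta^2-4)\rho'''\ge0$, against \eqref{ric}. Thus $\rho''<0$ everywhere.

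Concavity gives $\rho-\eta\rho'\ge\rho(0)>0$. For $\eta\le2$, \eqref{ric} gives
$h\rho'\le\rho$. For $\eta\ge2$ we have $h\rho'=2\rho\rho'+\eta\rho'\le\frac34\rho+\rho$.

(c) Concavity, $\rho>1$ and $\rho(2)=3$ give $\rho\ge2+\eta/2$ on $(-2,2]$. As $\rho$
increases, the first claim follows. If $\rho\le\frac32$, then $\eta\le-1$, and
$\nu\le3+\eta(4+\eta)=(\eta+1)(\eta+3)\le0$.
\end{proof}

For polynomials $Q$ of degree at most two, define the linear functional
\[
\N(Q)=-2\,\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\log T(D+\varepsilon Q).
\]
A translation of $t$ leaves $T$ unchanged, and replacing $D(t)$ by $\lambda^3D(t/\lambda)$
multiplies $T$ by $\lambda^{-1/2}$. Therefore
\begin{equation}\label{inv}
\N(D')=0,\qquad \N(3D-tD')=1 .
\end{equation}
Put $u=t-z$. Differentiating $X^{-1/4}\Phi(Y/\sqrt X)$ in $Y$ and in $X$, and then using
$\N(D')=0$, we get
\begin{equation}\label{moments}
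\N(u^2)=\frac1{h\sqrt X},\qquad \N(u)=\frac{\rho}{hX},\qquad \N(1)=-\frac{\nu}{hX^{3/2}} .
\end{equation}
We write $n_0=\N(1)$ and $n_1=\N(t)$. Since $n_1-zn_0>0$, these numbers do not both vanish.
When $n_0\ne0$, we set
\begin{equation}\label{s}
s=\frac{n_1}{n_0}=z-\sqrt X\,\frac\rho\nu .
\end{equation}

From now on $D$ is the cubic \eqref{D}. Put $K=F^2-4A$ and $w=z+F$. Then
\begin{gather}
D=t^3+(2F-4)t^2+(K-4B)t-4AB,\qquad Y=3z+2F-4,\nonumber\\
X=w^2+2zw-4(2z+A+B)=2Yz-3z^2-4B+K,\label{X}\\
L:=\partial_F\log T=-\N(t^2+Ft),\qquad \partial_A\log T=2\N(t+B).\label{grad}
\end{gather}
We have $z\ge0$, because $D(0)\le0$. We also have $w\ge0$, because $D(-F)<0$ when $F<0$.
Finally,
\begin{equation}\label{Fneg}
F\le0\quad\Longrightarrow\quad Y>0 .
\end{equation}
Indeed, in this case $w\le z$, and $z>0$ because $X>0$. From $D(z)=0$ we get $w^2\ge4z$. Hence
$w>0$ and $z\ge4$, so that $Y=z+2w-4>0$.

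\subsection{Dependence on the mass}

\begin{lemma}\label{slemma}
Let $A>0$. Suppose that $z$ is simple and $Y>0$ at $B=B_0$. Then the same holds for all
$B\ge B_0$. On this half--line $n_0<0$, the function $s$ is strictly increasing, and
\begin{equation}\label{slow}
s>\frac{3z^2+4B-K}{2Y}.
\end{equation}
\end{lemma}

\begin{proof}
Let $z_0$ be the root at $B_0$. The polynomial $D''$ does not depend on $B$ and is positive on
$[z_0,\infty)$. For $B>B_0$ we have $D(z_0)<0$. So $D$ has exactly one root beyond $z_0$, this
root is simple, and $Y>0$ there.

Since $\eta>0$, we have $\nu>2\eta\rho>0$. Hence $n_0<0$ and $s>z-X/(2Y)$, which is
\eqref{slow} by \eqref{X}.

Let $y=(z+A)/\sqrt X$ and $\delta=\frac14\sqrt X\,\partial_B$. From $\partial_BD=-4(t+A)$ we
obtain
\[
\delta z=y,\qquad \delta\sqrt X=\eta y-\tfrac12,\qquad
\sqrt X\,\delta\eta=(3-\eta^2)y+\tfrac12\eta .
\]
Also $(\rho/\nu)'=(3\rho'-2\rho^2)/\nu^2$. We differentiate \eqref{s} and eliminate
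$(\eta^2-4)\rho'$ by Lemma~\ref{rho}(a). The result is
\[
\nu^2\,\delta s=3y\,(6+4\eta\rho+\rho^2+\rho')+\tfrac32(\rho-\eta\rho')+2\eta\rho^2 ,
\]
and this is positive by Lemma~\ref{rho}.
\end{proof}

\subsection{The planar case}
The next proposition is the theorem of \cite{P}, with strict signs. We include a short proof.

For $a_1,a_2>0$ and $S$ as in \eqref{S}, let
$\ell_i=-\partial_{a_i}\log S=\frac12\langle(u+a_i)^{-1}\rangle>0$. The brackets denote the
mean for the probability density proportional to the integrand of $S$. Two decreasing
functions have positive covariance, so
\begin{equation}\label{cov}
\partial_{a_j}\ell_i=-\tfrac14\operatorname{Cov}\Big(\frac1{u+a_i},\frac1{u+a_j}\Big)
-\tfrac12\delta_{ij}\big\langle(u+a_i)^{-2}\big\rangle<0 .
\end{equation}
Define the increasing function $F^{\rm s}$ by $F^{\rm s}(B)=1+B$ for $B\le1$ and
$F^{\rm s}(B)=2\sqrt B$ for $B\ge1$. When $A=0$, the root $z$ is multiple exactly for
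$F=F^{\rm s}(B)$.

\begin{proposition}\label{planar}
Let $A=0$. Then $L>0$ for $F<F^{\rm s}(B)$ and $L<0$ for $F>F^{\rm s}(B)$. In both regions
$\partial_BL<0$. Consequently $\partial_F\omega<0$ for $F^{\rm s}(B_-)<F<F^{\rm s}(B_+)$, and
$\partial_F\omega>0$ at the other points of $\PP\cap\{\Theta_0=0\}$.
\end{proposition}

\begin{proof}
If $F<F^{\rm s}(B)$, then $R=1+B-F>0$, and $T=S(a_1,a_2)$ with $a_1=2-F+2\sqrt R>0$ and
$a_2=4\sqrt R$. Thus
\[
L=(1+R^{-1/2})\,\ell_1+2R^{-1/2}\ell_2 .
\]
This is positive, and it has negative $B$--derivative by \eqref{cov}.

If $F>F^{\rm s}(B)$, then $z=0$, $X=F^2-4B$, $Y=2F-4$ and $-L=\N(u^2)+F\N(u)>0$. It suffices
to see that both terms have negative $X$--derivative at fixed $Y$. For the first, the
derivative of $h\sqrt X$ with respect to $\sqrt X$ is $2(\rho-\eta\rho')>0$. For the second,
$\N(u)=-2\partial_X\log T$, and $\log T$ is convex in $X$ because the integrand of $T$ is
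log--convex in $X$.

The last claim follows from $\partial_F\log\omega=L|_{B_-}-L|_{B_+}$.
\end{proof}

\section{Algebraic part}\label{algebraic}
In this section we prove Theorem~\ref{main}. Proposition~\ref{planar} covers $\Theta_0=0$. We
may therefore assume $A>0$, and use $(F,A)$ as local coordinates on $\PP$.

\subsection{The periods}
Suppose $L=0$. Since $t^2+Ft=(u+z)(u+w)$, formulae \eqref{moments} and \eqref{grad} give
\begin{equation}\label{crit}
\nu zw=X+\rho\sqrt X\,(z+w).
\end{equation}
Hence $z$, $w$ and $\nu$ are positive, and $\nu z>\rho\sqrt X$. So $n_0<0$ and $s>0$, and
$\partial_A\log T=2n_0(s+B)<0$. This proves the theorem for $\tau_\pm$.

\subsection{The rotation number}
Suppose that $\omega$ has a critical point. The labels $\pm$ will denote evaluation at
$B_\pm$.

\paragraph{\it Step 1: two equations.}
By \eqref{grad}, each of $\N(t^2+Ft)$ and $\N(t+B)$ takes the same value at $B_-$ and $B_+$.
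We have the identities
\begin{align*}
D'&=3(t^2+Ft)-4(t+B)+(F-4)t+K,\\
3D-tD'&=(2F-4)(t^2+Ft)-12A(t+B)+4(F+A-2B)t .
\end{align*}
By \eqref{inv}, each of the quantities
\[
(F+A-2B)n_1,\qquad (F-4)n_1+Kn_0,\qquad n_1+Bn_0
\]
therefore takes the same value at $B_-$ and $B_+$. The first condition gives $n_1^\pm$ up to a
common factor $\gamma\in\mathbb R$, and the other two then give $Kn_0^\pm$:
\begin{equation}\label{gamma}
n_1^\pm=\gamma\,(F+A-2B_\mp),\qquad Kn_0^\pm=2\gamma\,\mathfrak a(B_\mp),\qquad
\mathfrak a(B):=(F-4)B-K .
\end{equation}

\paragraph{\it Step 2: $K\neq0$.}
Assume $K=0$. Then \eqref{X} forces $Y_\pm>0$, and Lemma~\ref{slemma} gives $n_1^\pm\ne0$. So
$\gamma\ne0$, and \eqref{gamma} yields $F=4$, whence $A=4$.

In this case $D=(t+4)(t^2-4B)$, and $B_\pm>0$ because $z$ is simple. Since
$\partial_FD=2t(t+4)$, a variation of $F$ fixes the root $-4$ to first order and moves both
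roots $\pm2\sqrt B$ with velocity $-1$. Hence $L=\ell_1(4+2\sqrt B,\,4\sqrt B)$. By
\eqref{cov} this is strictly decreasing in $B$, which contradicts $L_-=L_+$.

Thus $K\ne0$. As $n_0$ and $n_1$ do not both vanish, $\gamma\ne0$.

\paragraph{\it Step 3: $n_0^\pm<0$ and $s_-<s_+$.}
If $Y_->0$, this is Lemma~\ref{slemma}. Assume $Y_-\le0$. Then \eqref{Fneg}, $z_-\ge0$ and
\eqref{X} give
\begin{equation}\label{exc}
0<F\le2,\qquad K>0 .
\end{equation}
By Lemma~\ref{physical}, $4B_+>F^2>K$. So \eqref{X} forces $Y_+>0$, and $n_0^+<0$. Since
$\mathfrak a<0$ on $[0,\infty)$, \eqref{gamma} shows that $n_0^-<0$ too. Hence $s_-<z_-$, by
\eqref{moments} and \eqref{s}.

Put $G=2-F\ge0$, so that $Y=3z-2G$. Then $z_-\le\frac23G$. On the other hand, \eqref{slow}
gives
\[
s_+>\frac{3z_+^2}{2(3z_+-2G)}\ge\frac43\,G ,
\]
where the last inequality is $(3z_+-4G)^2\ge0$. Again $s_-<s_+$.

\paragraph{\it Step 4: the M\"obius map.}
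By \eqref{gamma}, $s_\pm=\mathfrak m(B_\mp)$, where
\[
\mathfrak m(B)=\frac{K(F+A-2B)}{2\,\mathfrak a(B)},\qquad
\mathfrak m'(B)=\frac{K(F-A)(F+4)}{2\,\mathfrak a(B)^2}.
\]
By Step 3 and \eqref{gamma}, $\mathfrak a(B_-)$ and $\mathfrak a(B_+)$ have the same sign, and
$\mathfrak m(B_+)<\mathfrak m(B_-)$. Therefore
\[
K(F-A)(F+4)<0 .
\]
This rules out \eqref{exc}, under which $A<F^2/4<F$. So $Y_->0$. Recalling that $K=F^2-4A$, we
are left with four cases:
\[
\begin{array}{ll}
(1)\ \ A<F<4,\ \ K<0; \qquad & (2)\ \ 4<F<A,\ \ K>0;\\[2pt]
(3)\ \ -4<F<0,\ \ K>0; & (4)\ \ F<-4,\ \ K<0.
\end{array}
\]
In each case $\mathfrak a(A)=F(A-F)$ has the same sign as the slope $F-4$ of $\mathfrak a$. So
$\mathfrak m$ has no pole on $[A,\infty)$, and it decreases there. Since $B_+>A$ by
Lemma~\ref{physical},
\[
s_-=\mathfrak m(B_+)<\mathfrak m(A)=-\kappa/2,\qquad \kappa:=K/F .
\]
Comparing with \eqref{slow} at $B_-$, and writing $z=z_-$, we obtain
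\[
E:=3z^2-K+\kappa Y_-=3z^2+3\kappa z+\kappa(F-4)<0 .
\]
However, $E$ is positive in all four cases.
\begin{itemize}
\item[(1)] Here $\kappa<0$ and $|\kappa|=4A/F-F<4-F$, so $E>3z^2-3|\kappa|z+\kappa^2\ge0$.
\item[(2)] Here $\kappa>0$ and $F>4$.
\item[(3)] Here $\kappa<0$ and $|\kappa|<|F|\le z$, so $E=3z(z-|\kappa|)+|\kappa|(4-F)>0$.
\item[(4)] Here $K<0$, $\kappa>0$ and $Y_->0$.
\end{itemize}
This contradiction completes the proof of Theorem~\ref{main}. \qed

\section{Proof of Theorem~\ref{lines}}\label{last}

\subsection{Proof of (i)}

\begin{proposition}\label{max}
Let $A,B\ge0$, and suppose that $z$ is simple. If $L=0$, then $\partial_FL<0$.
\end{proposition}

\begin{proof}
About $D$ we use only that $\partial_FD=2t(t+F)$, that $z,w\ge0$, and that $X\le w^2+2zw$, by
\eqref{X}. These properties survive a common rescaling of $t$ and $F$. So we may assume $X=1$
at the point considered.

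Let dots denote $F$--derivatives, and put $p=zw$, $\sigma=z+w$, $x=3p-1$. By \eqref{crit},
$\nu p=1+\rho\sigma$. In particular $p>0$ and $\nu>0$. Differentiating $D(z)=0$,
$Y=\frac12D''(z)$ and $X=D'(z)$, we find
\begin{gather*}
\dot z=-2p,\qquad \dot Y=-2x,\qquad \dot X=2\sigma-4\eta p,\\
\ddot z=-8\eta p^2+8\sigma p-2z=p\,(2\dot X+4\sigma-2/w),\\
\ddot Y=3\ddot z,\qquad \ddot X=2\eta\ddot z+24p^2-16p+2 .
\end{gather*}
By \eqref{moments},
\[
L=-\frac{\dot Y+\rho X^{-1/2}\dot X}{2h\sqrt X}.
\]
So at our point $\dot X=2x/\rho$ and $\dot\eta=-h\dot X/2$. Hence $\dot L=-\mathcal G/(2h)$,
where
\begin{align*}
\mathcal G&=\ddot Y+\rho\ddot X-\tfrac12\dot X^2(\rho+h\rho')\\
&=(1+\rho\sigma)\Big(\frac{4x}\rho+4\sigma-\frac2w\Big)+\frac{2\rho}3(4x^2-1)
-\frac{2x^2}{\rho^2}(\rho+h\rho').
\end{align*}
The inequality $w^2+2p\ge1$ gives $4\sigma-2/w\ge2w$ and $\sigma w\ge1-p=(2-x)/3$. Using also
Lemma~\ref{rho}(b), we get
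\[
\mathcal G\ge(1+\rho\sigma)\Big(2w+\frac{4x}\rho\Big)+\frac{2\rho}3(4x^2-1)-\frac{11x^2}{2\rho}.
\]

\emph{Case $x\ge0$.} The first term is at least $2\rho\sigma w$, and $\rho>\frac32$ by
Lemma~\ref{rho}(c). So
\[
\mathcal G\ge\frac{2\rho}3(4x^2-x+1)-\frac{11x^2}{2\rho}\ge\frac{x^2}3-x+1>0 .
\]

\emph{Case $x<0$.} Put $r=-x\in(0,1)$. From $2\eta\rho p=\rho\sigma+r$ we get $\eta>0$, so
$\rho>2$. From $w^2\ge1-2p=(1+2r)/3$ we get $w\ge r$ and $(2+r)/w\le2\sqrt3$. The first term
is therefore at least
\[
2\sigma w\Big(\rho-\frac{2r}w\Big)\ge\frac23(2+r)\Big(\rho-\frac{2r}w\Big)
\ge\frac{2\rho}3(2+r)-\frac{14}3\,r .
\]
Consequently
\[
\mathcal G\ge\frac{2\rho}3(4r^2+r+1)-\frac{14}3\,r-\frac{11r^2}{2\rho}
\ge\frac{31}{12}r^2-\frac{10}3\,r+\frac43 .
\]
The last polynomial has discriminant $-\frac83$, so it is positive.
\end{proof}

Now fix $A$ and $B$. The discriminant of $D$ is a polynomial in $F$ with leading term
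$-16F^5$, so $z$ is multiple for only finitely many $F$. At these values $T=+\infty$, and $T$
tends to $+\infty$ on approaching them, by Fatou's lemma. Call $F$ \emph{special} if it is one
of these values or a zero of $L$.

By Proposition~\ref{max}, every special point is a strict local maximum of $T$. Between two
special points, $T$ would have an interior minimum. This would be a zero of $L$, contrary to
Proposition~\ref{max}. So there is at most one special point. If there is one, $L$ is positive
to its left and negative to its right. If there is none, $L$ has constant sign. Together with
Theorem~\ref{formula}, this proves (i). \qed

\subsection{Proof of (ii)}
For $x>-1$, let $f(x)$ be the integral of $\varphi=(4y^3-3y-x)^{-1/2}$ with respect to $y$,
from the largest real root of the radicand to $+\infty$. The following lemma belongs to the
known theory of Stieltjes representations for hypergeometric ratios; see K\"ustner \cite{K}.
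We prove it directly.

\begin{lemma}\label{stieltjes}
There is a positive measure $d\xi$ on $[1,\infty)$, of mass $\frac16$, such that
\[
\log f(x)=\log f(1)-\int\log\frac{x+c}{1+c}\,d\xi(c).
\]
\end{lemma}

\begin{proof}
We have the identity
\[
(x^2-1)\varphi_{xx}+2x\varphi_x+\tfrac5{36}\varphi
=\tfrac19\,\partial_y\big((y^2-1)\varphi_y-y\varphi\big).
\]
Integrating along a contour which encircles the half--line of integration, we see that $f$
solves the Legendre equation $(x^2-1)f''+2xf'+\frac5{36}f=0$. As $f$ is analytic at $x=1$, it
is a multiple of ${}_2F_1(\frac16,\frac56;1;\frac{1-x}2)$. By Euler's integral, $f$ is then a
positive multiple of
\[
\int_0^1v^{-1/6}(1-v)^{-5/6}\big(1+v(x-1)/2\big)^{-1/6}\,dv .
\]
So $f$ extends to the upper half--plane, where it has no zeros and $-\pi/6<\arg f<0$. Moreover
$x^{1/6}f(x)$ has a positive limit at infinity.

For $c>1$, put $\xi(c)=-\frac1\pi\arg f(-c+i0)\in[0,\frac16]$. The real and imaginary parts of
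$f(-c+i0)$ solve the same real equation, so their Wronskian has constant sign. Hence $\xi$ is
monotone. Since it tends to $\frac16$, it is non--decreasing. Extend it by $0$ for $c<1$.

The bounded harmonic functions $\arg f(x)$ and $-\int\arg(x+c)\,d\xi(c)$ have the same
boundary values almost everywhere, so they coincide. The two sides of the claimed formula thus
have the same imaginary part, and they agree at $x=1$.
\end{proof}

The hypothesis $J_0\le J_c$ means $\mu_++\sqrt{\mu_+^2-\mu_-^2}\le1$. It gives $\mu_+\le1$ and
$2\mu_+\le1+B_-$. Fix a point of $\PP$ and $B\in[B_-,B_+]$. We show that $L>0$ and
$\partial_BL<0$, which proves (ii).

Put $G=2-F$ and $R=1+A+B-F$. The upper bound in \eqref{hill} yields
\[
1+B-F>(\alpha-1)^2+\frac{A}{\alpha^2-1}.
\]
In particular $G>0$, while the lower bound in \eqref{hill} gives $G<4$. Since
$2\alpha^2\ge\alpha+1$, the inequality of the arithmetic and geometric means gives
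\[
R>(\alpha-1)^2+\frac{A}{2(\alpha-1)}\ge3\,(A/4)^{2/3}.
\]
Also $R\le G+1$, because $A<B_+\le1$. So $V:=\sqrt{G^2+12R}$ and $W:=G+6$ satisfy
\begin{equation}\label{V}
0<G<4,\qquad G<V<W,\qquad V^3>54AB .
\end{equation}
We have $D=t(t-G)^2-4Rt-4AB$. The substitution $t=\frac23(G+Vy)$ turns this into
\[
D=\frac{2V^3}{27}\,(4y^3-3y-x),\qquad x=\frac{3GV^2-4G^3+54AB}{V^3}.
\]
Here $x>-1$, since $V^3+3GV^2-4G^3=(V-G)(V+2G)^2>0$. Thus $T=\sqrt{6/V}\,f(x)$, and
Lemma~\ref{stieltjes} gives
\[
\log T=\text{const}-\int\log\frac{\M}{1+c}\,d\xi(c),\qquad
\M:=cV^3+3GV^2-4G^3+54AB>0 .
\]
Let $\partial=-\partial_F$. Then $\partial G=1$, $\partial V=W/V$ and $\partial_BV=6/V$, so
that
\begin{gather*}
\partial\M=3V(cW+V)+6G(6-G),\qquad \partial_B\M=18cV+36G+54A,\\
\partial\partial_B\M=\frac{18}V\,(cW+2V).
\end{gather*}
For $c\ge1$, \eqref{V} implies
\[
\partial\M\ge2V(cW+2V)=\frac{V^2}9\,\partial\partial_B\M>0,\qquad
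\frac{V^2}9\,\partial_B\M\ge2cV^3+4GV^2>\M .
\]
Hence $\partial\M\;\partial_B\M>\M\;\partial\partial_B\M$. Differentiating under the integral
sign, which is allowed since the derivatives are bounded in $c$, we conclude that
\[
L=\int\frac{\partial\M}{\M}\,d\xi>0,\qquad
\partial_BL=\int\frac{\M\,\partial\partial_B\M-\partial\M\,\partial_B\M}{\M^2}\,d\xi<0 .\qed
\]

\subsection{Proof of (iii)}
The hypothesis means $\mu_+>1$. We can therefore choose $F_1$ and $F_2$ with
\[
F^{\rm s}(B_-)<F_1<F^{\rm s}(B_+)=2\mu_+<F_2<1+B_+ .
\]
For small $A>0$, the whole segment $F_1\le F\le F_2$ lies in $\PP$, for two reasons. First,
the right side of \eqref{hill} is strictly concave in $\alpha>1$, tends to $-\infty$ at both
ends, and exceeds $F_2$ at $\alpha=\mu_+$. Second, for $A=0$ and $F\ge F_1$ the polynomial
$P_-$ is positive on $(-1,1)$ and has simple roots at $\pm1$. These roots move inwards as $A$
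becomes positive.

By Proposition~\ref{planar}, at $A=0$ we have
\[
\partial_F\tau_+>0>\partial_F\omega\quad\text{at }F_1,\qquad
\partial_F\tau_+<0<\partial_F\omega\quad\text{at }F_2 .
\]
Since $T$ is analytic near the points $(F_i,0,B_\pm)$, these signs persist for small $A>0$.
Hence $\tau_+$ has a maximum, and $\omega$ has a minimum, in the interior of the segment. \qed

\end{document}
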